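\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\begin{document}
\title[Convex order and interlacing for the finite rank and crank]{Convex order and interlacing for the finite analogues of rank and crank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit, Eyyunni, Maji and Sood expressed $\spt(n,N)$ as half the difference of the finite second crank and rank moments. They conjectured an inequality for all even moments, which Eyyunni, Maji and Sood later proved. We refine the identity to one with nonnegative weights, valid for an arbitrary test function. It shows that the finite crank dominates the finite rank on every convex function, for all $n$ and $N$. We then consider the stronger assertion that the tails of the two statistics interlace. This fails infinitely often for each $N\in\{1,2,3,5\}$, and has only finitely many exceptions over all other $N$ taken together. The proof uses asymptotic formulas that are uniform in all three parameters.
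\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\spt(n)$ be the total number of smallest parts in the partitions of $n$. Andrews' identity \cite{spt}, combined with one of Dyson \cite{dyson}, states that
\[
\spt(n)=\tfrac12\left(M_2(n)-N_2(n)\right),
\]
where $M_k(n)$ and $N_k(n)$ are the $k^{\rm th}$ crank and rank moments. The resulting inequality $M_2(n)>N_2(n)$ has been strengthened several times. Garvan \cite{garvan} extended it to all even moments, and Andrews, Chan and Kim \cite{ack} to the positive moments of odd order. Andrews, Garvan and Liang \cite{agl} refined $\spt(n)$ by the spt-crank and proved that the refined counts are nonnegative. Chen, Ji and Zang \cite{cjz1,cjz2} then proved that
\begin{equation}\label{cjz}
\sum_{j\ge m+1}M(j,n)\le\sum_{j\ge m}N(j,n)\le\sum_{j\ge m}M(j,n)\qquad(m,n\ge1),
\end{equation}
where $M(j,n)$ and $N(j,n)$ are the crank and rank counting functions. These inequalities had been observed numerically by Bringmann and Mahlburg \cite{bm}, and the second is equivalent to a conjecture of Andrews, Dyson and Rhoades \cite{adr}.

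We use the following notation, with $|q|<1$.
\begin{itemize}
\item $(A)_n:=(1-A)(1-Aq)\cdots(1-Aq^{n-1})$.
\item $\qb{n}{k}:=(q)_n/((q)_k(q)_{n-k})$ for $0\le k\le n$, and $0$ otherwise.
\item $\mathcal P(n,N)$ is the set of partitions of $n$ with all parts at most $N$, and $p(n,N)$ is its cardinality.
\item $\spt(n,N)$ is the total number of smallest parts in the members of $\mathcal P(n,N)$.
\item $[z^m]F$ is the coefficient of $z^m$ in $F$.
\end{itemize}

Dixit, Eyyunni, Maji and Sood \cite{dems} introduced a rank and a crank of vector partitions attached to $p(n,N)$, with moments $N_{k,N}(n)$ and $M_{k,N}(n)$. They proved \cite[Theorem 2.4]{dems} that
\begin{equation}\label{demsid}
\spt(n,N)=\tfrac12\left(M_{2,N}(n)-N_{2,N}(n)\right),
\end{equation}
and conjectured that $M_{k,N}(n)>N_{k,N}(n)$ for every even $k$. Eyyunni, Maji and Sood \cite{ems} proved the conjecture by Garvan's method of symmetrized moments. Dixit and Patel \cite{dp} subsequently extended an identity of \cite{ack} to the finite first positive moments. We know of no finite analogue of the positivity theorem of \cite{agl}, or of \eqref{cjz}. One obstacle is that the finite rank and crank counts can be negative, so the injections of \cite{cjz1,cjz2} do not carry over.

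The purpose of this paper is to obtain both analogues. Our starting point is the following identity. Its right-hand side visibly has nonnegative coefficients as a power series in $a$, $b$ and $q$.

\begin{theorem}\label{identity}
For $N\in\mathbb N$, we have the identity of rational functions
\begin{equation}\label{mainid}
\sum_{j=0}^{N-1}\frac{q^j(abq^j)_{N-1-j}}{(aq^j)_{N-j}(bq^j)_{N-j}}
=\sum_{\substack{h,l\ge0\\h+l<N}}\qb{N}{h+l+1}\qb{h+l}{h}
\frac{a^hb^lq^{h(h+l+1)}}{(aq^l)_{h+1}(bq^{N-1-l})_{l+1}}.
\end{equation}
\end{theorem}

The case $a=zq$, $b=q/z$, $N\to\infty$ gives the positive expansion found by Andrews, Garvan and Liang \cite{agl} (see also \cite[Section 2]{cjz3}), which suggested the shape of \eqref{mainid}.

\section{New results on the finite rank and crank}\label{new}

To display the dependence on $N$, we write $M(m,n,N)$ and $R(m,n,N)$ for the numbers called $M_{S_2}(m,n)$ and $N_{S_1}(m,n)$ in \cite{dems}. By \cite[Theorems 2.2, 2.3]{dems}, they are given by
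\begin{align*}
\cC_N(z)&:=\frac{(q)_N}{(zq)_N(q/z)_N}=1+\sum_{n\ge1}\sum_{m\in\mathbb Z}M(m,n,N)z^mq^n,\\
\cR_N(z)&:=\sum_{j=0}^N\qb Nj\frac{(q)_jq^{j^2}}{(zq)_j(q/z)_j}=1+\sum_{n\ge1}\sum_{m\in\mathbb Z}R(m,n,N)z^mq^n.
\end{align*}
Both are even in $m$. For $n\le N$ they equal $M(m,n)$ and $N(m,n)$, since the two series agree with their limits as $N\to\infty$ modulo $q^{N+1}$. We define the finite spt-crank counts $s(m,n,N)$ by
\begin{equation}\label{Sdef}
\cS_N(z):=\sum_{j=1}^N\frac{q^j(q^{j+1})_{N-j}}{(zq^j)_{N-j+1}(q^j/z)_{N-j+1}}
=\sum_{n\ge1}\sum_{m\in\mathbb Z}s(m,n,N)z^mq^n.
\end{equation}

\begin{theorem}\label{convex}
Let $n,N\in\mathbb N$. The integers $s(m,n,N)$ are nonnegative, and their sum over $m$ is $\spt(n,N)$. For every $f:\mathbb Z\to\mathbb R$,
\begin{equation}\label{fid}
\sum_mf(m)\bigl(M(m,n,N)-R(m,n,N)\bigr)=\sum_m s(m,n,N)\bigl(f(m+1)-2f(m)+f(m-1)\bigr).
\end{equation}
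Consequently, for every convex $f$,
\begin{equation}\label{fineq}
\sum_mf(m)M(m,n,N)\ge\sum_mf(m)R(m,n,N),
\end{equation}
and the inequality is strict if $f$ is strictly convex.
\end{theorem}

The choice $f(m)=m^2$ gives \eqref{demsid}, and $f(m)=m^{2k}$ gives the inequality of \cite{ems}. For real $k>0$, put
\[
M^+_{k,N}(n):=\sum_{m\ge1}m^kM(m,n,N),\qquad N^+_{k,N}(n):=\sum_{m\ge1}m^kR(m,n,N).
\]
We can now give the exact range of orders for which the moment inequality always holds.

\begin{corollary}\label{moments}
If $k>1$, then $M^+_{k,N}(n)>N^+_{k,N}(n)$ for all $n,N\in\mathbb N$. The same is true for $k=1$, except that equality holds when $N=1$ and $n$ is even, and when $(n,N)=(3,2)$. For each $0<k<1$, the inequality is reversed at $(n,N)=(2,1)$.
\end{corollary}

\begin{example}
For $|m|=0,1,\dots,5$, the values of $s(m,6,3)$ are $3,3,2,2,1,1$. Their sum over $-5\le m\le5$ is $21=\spt(6,3)$.
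\end{example}

It is natural to ask next for the finite analogue of \eqref{cjz}, namely,
\begin{equation}\label{interlace}
\sum_{j\ge m+1}M(j,n,N)\le\sum_{j\ge m}R(j,n,N)\le\sum_{j\ge m}M(j,n,N)\qquad(m,n\ge1).
\end{equation}
This is not always true. The next theorem shows that, apart from a finite set of triples, four values of $N$ account for all the failures.

\begin{theorem}\label{tails}
\textup{(i)} Only finitely many triples $(m,n,N)$ with $N\notin\{1,2,3,5\}$ violate \eqref{interlace}. In particular, once $N$ exceeds an absolute constant, \eqref{interlace} holds for all $m$ and $n$.

\textup{(ii)} For each $N\in\{1,2,3,5\}$, the second inequality in \eqref{interlace} fails for infinitely many $(m,n)$. For $N=5$ and all sufficiently large $n$, it fails exactly when $m\le4$ and $m+n$ is odd.
\end{theorem}

It was asked in \cite[Section 10]{dems} whether a rank and a crank exist for the ordinary partitions counted by $p(n,N)$. Part (ii) of the following corollary gives an existence result for large $N$.

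\begin{corollary}\label{ordinary}
There is an absolute constant $N_0$ such that the following hold for all $N\ge N_0$.

\textup{(i)} For $n\ge1$, \eqref{fineq} holds whenever $f(m)$ is a nondecreasing function of $|m|$, and $M^+_{k,N}(n)>N^+_{k,N}(n)$ for every real $k>0$.

\textup{(ii)} For $n\ge2$, there are maps $\mathrm{cr},\mathrm{rk}:\mathcal P(n,N)\to\mathbb Z$ which take each value $m$ exactly $M(m,n,N)$ and $R(m,n,N)$ times respectively, and satisfy $|\mathrm{cr}(\pi)|-|\mathrm{rk}(\pi)|\in\{0,1\}$ for all $\pi$.
\end{corollary}

Denote the two gaps in \eqref{interlace} by
\begin{align*}
\alpha(m,n,N)&:=\sum_{j\ge m}\bigl(M(j,n,N)-R(j,n,N)\bigr),\\
\beta(m,n,N)&:=\sum_{j\ge m}\bigl(R(j,n,N)-M(j+1,n,N)\bigr).
\end{align*}
Theorem \ref{tails} rests on the following estimate, which assumes nothing about the relative sizes of the parameters.

\begin{theorem}\label{asymp}
For $m,\nu,N\in\mathbb N$, define $\e>0$ by $\sum_{k=1}^Nk/(e^{k\e}-1)=\nu$, and put $x:=e^{-(m-1/2)\e}$. As $\min(\nu,N)\to\infty$, uniformly in $m\ge1$,
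\[
\alpha(m,\nu+m,N)\sim\frac{\e(1-x)}{(1+x)^3}\,p(\nu,N),\qquad
\beta(m,\nu+2m,N)\sim\frac{2\e}{(1+x)^3}\,p(\nu,N).
\]
Moreover, $M(0,\nu,N)\sim\frac{\e}{4}\,p(\nu,N)$.
\end{theorem}

For unrestricted partitions and fixed $m$, the first two formulas are due to Andrews, Dyson and Rhoades \cite{adr} and to Mao \cite{mao}, respectively. See Liu and Zhou \cite{lz} for uniform results in the unrestricted case.

Section \ref{prelim} lists the known identities that we use. Theorems \ref{identity} and \ref{convex} and Corollary \ref{moments} are proved in Section \ref{pos}. Section \ref{gf} gives the generating functions of $\alpha$ and $\beta$. These are analyzed for large $N$ in Section \ref{large} and for fixed $N$ in Section \ref{fixed}. Section \ref{cr} describes what remains open.

\section{Preliminaries}\label{prelim}

We need the finite $q$-binomial theorems and a form of the $q$-Chu--Vandermonde sum (see \cite[Section 3]{dems}):
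\begin{gather}
(t)_K=\sum_{j=0}^K\qb Kj(-t)^jq^{\binom j2},\qquad
\frac1{(t)_{K+1}}=\sum_{j\ge0}\qb{K+j}{j}t^j,\label{qbin}\\
\frac{(at)_K}{(t)_K}=\sum_{l=0}^K\qb Kl\frac{(a)_lt^l}{(tq^{K-l})_l}.\label{chu}
\end{gather}
For $0\le r\le N$, let $I_r:=\{1,\dots,N-r\}\cup\{N+1,\dots,N+r\}$ and
\[
w_r:=\frac{(q)_N}{(q)_{N-r}(q)_{N+r}}=\prod_{k\in I_r}\frac1{1-q^k}.
\]
Andrews' partial fraction expansions \cite[Theorems 2.1, 4.1]{andpar} are
\begin{align}
\cC_N(z)&=\frac1{(q)_N}+\sum_{r=1}^N(-1)^rw_rq^{r(r+1)/2}\left(\frac{1-z}{1-zq^r}+\frac{1-1/z}{1-q^r/z}\right),\label{pfC}\\
\cR_N(z)&=\frac1{(q)_N}+\sum_{r=1}^N(-1)^rw_rq^{r(3r+1)/2}\left(\frac{1-z}{1-zq^r}+\frac{1-1/z}{1-q^r/z}\right).\label{pfR}
\end{align}
By \eqref{pfR}, the limiting case of Watson's transformation displayed in the second proof of \cite[Theorem 2.4]{dems} reads
\begin{equation}\label{watson}
\cR_N(z)=\cC_N(z)\sum_{j=0}^N\frac{(z)_j(1/z)_jq^j}{(q)_j}.
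\end{equation}
Finally, we use a classical Fourier integral and its derivative. For real $y$ and $x=e^{-y}$,
\begin{equation}\label{fourier}
\frac1{2\pi}\int_{\mathbb R}\frac{\pi u\cos yu}{\sinh\pi u}\,du=\frac{x}{(1+x)^2},\qquad
\frac1{2\pi}\int_{\mathbb R}\frac{\pi u^2\sin yu}{\sinh\pi u}\,du=\frac{x(1-x)}{(1+x)^3}.
\end{equation}

\section{Proofs of Theorems \ref{identity} and \ref{convex} and of Corollary \ref{moments}}\label{pos}

\begin{lemma}\label{poly}
For $0\le l<N$,
\[
\sum_{j=0}^{N-1-l}\qb{N-1-j}{l}q^{j(l+1)}(a)_j
=\sum_{h=0}^{N-1-l}\qb{N}{h+l+1}\qb{h+l}{h}a^hq^{h(h+l+1)}(aq^{h+l+1})_{N-1-l-h}.
\]
\end{lemma}

\begin{proof}
We compare coefficients of $a^k$ for $0\le k\le N-1-l$. By \eqref{qbin}, the coefficient on the left is
\begin{equation}\label{lcoef}
(-1)^kq^{\binom k2}\sum_j\qb{N-1-j}{l}\qb jkq^{j(l+1)}=(-1)^kq^{\binom k2+k(l+1)}\qb{N}{k+l+1}.
\end{equation}
Here the sum is evaluated by taking the coefficient of $t^{N-1-k-l}$ in
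\[
\frac1{(t)_{l+1}}\cdot\frac1{(tq^{l+1})_{k+1}}=\frac1{(t)_{k+l+2}}.
\]
Since $\qb{N}{h+l+1}\qb{N-1-l-h}{k-h}=\qb{N}{k+l+1}\qb{k+l+1}{k-h}$, the coefficient on the right is
\[
q^{k(l+1)}\qb{N}{k+l+1}\sum_{h=0}^k(-1)^{k-h}q^{\binom{k-h}2}\qb{k+l+1}{k-h}\qb{h+l}{h}q^{kh}.
\]
The last sum is $[t^k]\,(t)_{k+l+1}/(tq^k)_{l+1}=[t^k]\,(t)_k=(-1)^kq^{\binom k2}$. This agrees with \eqref{lcoef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
The left-hand side of \eqref{mainid} equals
\[
\frac1{(a)_N(1-bq^{N-1})}\sum_{j=0}^{N-1}q^j(a)_j\frac{(abq^j)_{N-1-j}}{(bq^j)_{N-1-j}}.
\]
Apply \eqref{chu} with $t=bq^j$ and $K=N-1-j$, and interchange the sums. This gives
\[
\sum_{l=0}^{N-1}\frac{(a)_l\,b^l}{(a)_N(bq^{N-1-l})_{l+1}}\sum_{j=0}^{N-1-l}\qb{N-1-j}{l}q^{j(l+1)}(a)_j.
\]
Now use Lemma \ref{poly} and $(a)_l(aq^{h+l+1})_{N-1-l-h}/(a)_N=1/(aq^l)_{h+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
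Put $a=zq$ and $b=q/z$ in \eqref{mainid} and multiply by $q$. We obtain
\begin{equation}\label{Spos}
\cS_N(z)=\sum_{\substack{h,l\ge0\\h+l<N}}\qb{N}{h+l+1}\qb{h+l}{h}
\frac{z^{h-l}q^{(h+1)(h+l+1)}}{(zq^{l+1})_{h+1}(q^{N-l}/z)_{l+1}},
\end{equation}
so $s(m,n,N)\ge0$. At $z=1$, the $j^{\rm th}$ term of \eqref{Sdef} is $q^j/((1-q^j)^2(q^{j+1})_{N-j})$. It counts the smallest parts in partitions whose parts are at most $N$ and whose smallest part is $j$. Hence $\sum_ms(m,n,N)=\spt(n,N)$.

For $j\ge1$ we have $(z)_j(1/z)_j=(2-z-1/z)(zq)_{j-1}(q/z)_{j-1}$. Separating the term $j=0$ of \eqref{watson}, as is done in \cite{agl} for $N=\infty$, gives
\begin{equation}\label{CRS}
\cC_N(z)-\cR_N(z)=(z-2+1/z)\,\cS_N(z).
\end{equation}
Take the coefficient of $q^n$ and apply the linear map $z^m\mapsto f(m)$. This proves \eqref{fid}. The remaining assertions follow because $\spt(n,N)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
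Take $f(m)=\frac12|m|^k$ in \eqref{fid}. For $k>1$ this function is strictly convex. Since $[q^2]\cS_1(z)=z+1/z$, the difference of the moments at $(n,N)=(2,1)$ is $2^k-2$, which is negative for $k<1$.

For $k=1$ the difference is $s(0,n,N)$. The term $h=l=0$ of \eqref{Spos} contributes
\[
\frac{q+q^2+\dots+q^N}{1-q^{N+1}}
\]
to $[z^0]\cS_N$. This gives positivity unless $N+1$ divides $n$. It also settles $N=1$, where there are no other terms. The term $(h,l)=(0,1)$ contributes, coefficientwise, at least $q^4\qb N2/(1-q^{N+1})$. If $N\ge3$, then $q^{N-3}$ occurs in $\qb N2$, so all positive multiples of $N+1$ are covered. For $N=2$, the three terms of \eqref{Spos} give
\[
[z^0]\cS_2=\frac{q+q^2}{1-q^3}+\frac{q^4+q^6}{(1-q^3)(1-q^4)},
\]
and $q^3$ is the only positive power of $q$ that is missing.
\end{proof}

\section{Generating functions for the tails}\label{gf}

For $m\ge0$, define
\begin{equation}\label{AB}
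A_m:=\sum_{r=1}^N(-1)^{r-1}w_rq^{\binom r2+mr}(1-q^{r^2}),\qquad
B_m:=\sum_{r=1}^N(-1)^{r-1}w_rq^{\binom r2+mr}(q^{r^2}-q^r).
\end{equation}
The term $r=1$ of $B_m$ is zero.

\begin{lemma}\label{tailgf}
For $m\ge1$,
\[
\sum_{n\ge1}\alpha(m,n,N)q^n=A_m=[z^{m-1}]\cS_N-[z^m]\cS_N,\qquad \sum_{n\ge1}\beta(m,n,N)q^n=B_m,
\]
and
\begin{equation}\label{centered}
A_m-\frac12=\sum_{r=1}^N(-1)^{r-1}w_rq^{\binom r2}(1-q^{r^2})\left(q^{mr}-\frac{1+q^r}2\right).
\end{equation}
Also, $[z^m]\cC_N=A_m+B_m$ for all $m\ge0$.
\end{lemma}

\begin{proof}
For $m\ge1$, \eqref{pfC} gives
\begin{equation}\label{zm}
[z^m]\cC_N=\sum_{r=1}^N(-1)^{r-1}w_rq^{\binom r2+mr}(1-q^r)=A_m+B_m.
\end{equation}
By \eqref{pfR}, $[z^m]\cR_N$ is the same sum with an extra factor $q^{r^2}$. Summing over the tails gives the generating functions of $\alpha$ and $\beta$. The expression through $\cS_N$ follows from \eqref{CRS} by telescoping.

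As $z\to0$, the rational functions $\cC_N(z)$ and $\cR_N(z)$ tend to $0$ and $1$. Thus \eqref{pfC} and \eqref{pfR} yield
\[
\frac1{(q)_N}=\sum_{r=1}^N(-1)^{r-1}w_rq^{\binom r2}(1+q^r)=1+\sum_{r=1}^N(-1)^{r-1}w_rq^{\binom r2+r^2}(1+q^r).
\]
Substituting the first equality into $[z^0]\cC_N=1/(q)_N+2\sum_r(-1)^rw_rq^{r(r+1)/2}$ extends \eqref{zm} to $m=0$. The second equality says that $A_0+A_1=1$, which gives \eqref{centered}.
\end{proof}

\section{Proof of Theorem \ref{asymp}}\label{large}

We use the saddle point method, which Szekeres \cite{szekeres} applied to $p(n,N)$. The extra difficulty here is the cancellation in \eqref{AB} when $m$ is small. We handle it by \eqref{Sdef} near the saddle point and by \eqref{centered} elsewhere.

Put
\[
y:=(m-\tfrac12)\e,\qquad L:=\min(N,\lfloor1/\e\rfloor),\qquad \rho:=e^{-\e},\qquad P(q):=1/(q)_N=w_0.
\]
It suffices to prove the theorem along any sequence of triples $(m,\nu,N)$ on which $\min(\nu,N)\to\infty$ and $y$ either is bounded or tends to infinity. We fix such a sequence, and allow implied constants to depend on it. Since $\nu\le\pi^2/(6\e^2)$, we have $\e\to0$ and $L\to\infty$.

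Write $q=e^{-\tau}$ with $\tau=\e+i\theta$ and $|\theta|\le\pi$. The \emph{major arc} is $|\theta|\le\e L^{-2/5}$. On it, $\tau/\e\to1$ uniformly.

\begin{lemma}\label{decay}
There is an absolute constant $c>0$ such that, for $L\ge4$ and $0\le r\le N$,
\[
|w_r(q)|\le P(\rho)\,\Omega(\theta),\qquad\text{where}\quad\Omega(\theta):=\left(1+c\,\e^{-2}\min(|\theta|,1/L)^2\right)^{-L/16}.
\]
\end{lemma}

\begin{proof}
List $I_r$ as $k_1<\dots<k_N$, so that $k_j\ge j$. Then
\[
\frac{|w_r(q)|}{P(\rho)}=\prod_{j=1}^N\frac{1-\rho^j}{|1-q^{k_j}|},
\]
and every factor is at most $1$. We may therefore assume $\theta\ne0$. With $\sigma_j:=\sin^2(k_j\theta/2)$,
\[
|1-q^{k_j}|^2=(1-\sigma_j)(1-\rho^{k_j})^2+\sigma_j(1+\rho^{k_j})^2\ge(1-\sigma_j)(1-\rho^j)^2+\sigma_j.
\]
For $0<u\le1$ we have $(1-e^{-u})^{-2}-1\ge1/(2u^2)$. Hence, for $j\le L$, the $j^{\rm th}$ factor is at most $(1+\sigma_j/(2L^2\e^2))^{-1/2}$.

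The set $\{k_1,\dots,k_L\}$ contains at least $L/2$ consecutive integers. So it contains at least $L/4$ pairs $(k,k+d)$, where $d:=\min(\lfloor L/4\rfloor,\lfloor\pi/|\theta|\rfloor)$. For each such pair,
\[
|\sin(k\theta/2)|+|\sin((k+d)\theta/2)|\ge|\sin(d\theta/2)|\ge\frac{d|\theta|}{\pi}\ge\frac L{8\pi}\min(|\theta|,1/L).
\]
An integer lies in at most two pairs. Thus $\sigma_j\gg L^2\min(|\theta|,1/L)^2$ for at least $L/8$ indices $j\le L$, and the lemma follows.
\end{proof}

\begin{lemma}\label{transfer}
For each term of the sequence, let $\lambda>0$ and let $F$ be holomorphic in $0<|q|<1$. Suppose that
\begin{enumerate}
\item[(a)] $F(q)=(1+o(1))\lambda P(q)$ uniformly on the major arc;
\item[(b)] $|F(q)|\ll\lambda L^4|\tau/\e|^2P(\rho)\Omega(\theta)$ for $|\theta|\le\pi$.
\end{enumerate}
Then $[q^\nu]F\sim\lambda\,p(\nu,N)$.
\end{lemma}

\begin{proof}
Let $g(\tau):=\log P(e^{-\tau})=\sum_{k\le N}\sum_{j\ge1}e^{-jk\tau}/j$. Then $g'(\e)=-\nu$, and
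\[
V:=g''(\e)=\sum_{k\le N}\frac{k^2\rho^k}{(1-\rho^k)^2}\asymp\frac L{\e^2},\qquad
|g'''(\tau)|\le\sum_{k\le N}\frac{k^3\rho^k(1+\rho^k)}{(1-\rho^k)^3}\ll\frac L{\e^3}.
\]
Indeed, the summands are $O(\e^{-2}e^{-k\e/2})$ and $O(\e^{-3}e^{-k\e/2})$, and the former are $\gg\e^{-2}$ for $k\le L$. On the major arc, Taylor's formula gives
\[
P(q)q^{-\nu}=P(\rho)\rho^{-\nu}e^{-V\theta^2/2}\bigl(1+O(L^{-1/5})\bigr).
\]
At its endpoints $V\theta^2\asymp L^{1/5}$. By (a), the major arc therefore contributes
\begin{equation}\label{saddle}
(1+o(1))\,\lambda P(\rho)\rho^{-\nu}(2\pi V)^{-1/2}
\end{equation}
to Cauchy's integral for $[q^\nu]F$.

The integral of $|\tau/\e|^2\Omega(\theta)$ over $\e L^{-2/5}\le|\theta|\le1/L$ is at most
\[
\e\,(1+cL^{-4/5})^{2-L/16}\int_{\mathbb R}\frac{1+v^2}{(1+cv^2)^2}\,dv.
\]
For $|\theta|\ge1/L$ we have $\Omega(\theta)\ll(L\e)^3(1+c)^{-L/16}$, because $L\e\le1$. The integral over this range is thus $O(\e L^3(1+c)^{-L/16})$. Both bounds are $O(\e L^{-5})$, while $V^{-1/2}\asymp\e L^{-1/2}$. By (b), $[q^\nu]F$ is given by \eqref{saddle}. The same argument applies to $F=P$ and $\lambda=1$, by Lemma \ref{decay} with $r=0$. Dividing the two formulas completes the proof.
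\end{proof}

\begin{lemma}\label{major}
Uniformly on the major arc,
\[
\frac{q^{-m}A_m}{P}\sim\frac{\e(1-x)}{(1+x)^3},\qquad
\frac{q^{-2m}B_m}{P}\sim\frac{2\e}{(1+x)^3},\qquad
\frac{A_0+B_0}{P}\sim\frac\e4,\qquad\frac1P=O(\e^5).
\]
\end{lemma}

\begin{proof}
For $z=e^{i\e u}$ with $|u|\le\pi/\e$, put
\[
\kappa_k(u):=\frac{(1-q^k)^2}{(1-zq^k)(1-q^k/z)}=\left(1+\frac{\sin^2(\e u/2)}{\sinh^2(k\tau/2)}\right)^{-1},\qquad K_j(u):=\prod_{k=j}^N\kappa_k(u).
\]
The definitions of $\cC_N$ and $\cS_N$ give
\begin{equation}\label{norm}
\frac{\cC_N(z)}{P}=K_1(u),\qquad \frac{\cS_N(z)}P=\sum_{j=1}^N\frac{q^j(q)_{j-1}}{1-q^j}K_j(u).
\end{equation}

\emph{Bounds for the products.} Suppose that $k\e\le L^{1/5}$. For large $L$, the number $v:=k|\theta|$ is at most $\min(1,k\e/2)$. Hence
\[
2\operatorname{Re}\sinh^2(k\tau/2)=\cosh(k\e)\cos v-1\ge(1+2v^2)(1-v^2/2)-1\ge0,
\]
and so $|\kappa_k|\le1$. Also $|1-q^k|\le1$, since $\cos v\ge1/2$. If some $k\le N$ has $k\e>L^{1/5}$, then $L=\lfloor1/\e\rfloor$. For such $k$, both $\kappa_k$ and $1-q^k$ are $1+O(\rho^k)$, and the sum of these $\rho^k$ is $O(L\exp(-L^{1/5}))=o(1)$.

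It follows that every subproduct of $\prod_{k\le N}\kappa_k$ and of $(q)_N$ is $O(1)$. In particular, $(q)_j=O(\e^5)$ uniformly for $5\le j\le N$, which proves the last assertion of the lemma.

If $\operatorname{Re}w\ge0$, then $|1+w|\ge\max(1,|w|)$. This gives $\kappa_k(u)\ll(1+u^2)^{-1}$ for $k\le6$, and therefore
\begin{equation}\label{dom}
K_j(u)\ll(1+u^2)^{-2}\qquad(1\le j\le5).
\end{equation}
The quotient $\sin^2(\e u/2)/\sinh^2(k\tau/2)$ has modulus at most $u^2/k^2$, and tends to $u^2/k^2$ for fixed $k$ and $u$. Hence, for fixed $u$ and uniformly on the major arc,
\begin{equation}\label{lim}
K_1(u)\longrightarrow\prod_{k\ge1}\left(1+\frac{u^2}{k^2}\right)^{-1}=\frac{\pi u}{\sinh\pi u}.
\end{equation}
By Lemma \ref{tailgf}, dominated convergence and \eqref{fourier}, uniformly for integers $l\ge0$,
\begin{equation}\label{crankmajor}
\frac{A_l+B_l}{P}=\frac\e{2\pi}\int_{-\pi/\e}^{\pi/\e}K_1(u)\cos(l\e u)\,du=\e\left(\frac{\rho^l}{(1+\rho^l)^2}+o(1)\right).
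\end{equation}
The case $l=0$ is the third assertion.

\emph{The case of bounded $y$.} By Lemma \ref{tailgf} and \eqref{norm},
\[
\frac{A_m}P=\frac\e{2\pi}\sum_{j=1}^N\frac{q^j(q)_{j-1}}{1-q^j}\int_{-\pi/\e}^{\pi/\e}2\sin(yu)\sin(\e u/2)K_j(u)\,du.
\]
For $j\ge6$, the factor $q^j(q)_{j-1}/(1-q^j)$ is $O(\e^4\rho^j)$ and the integrand is $O(1)$. These terms contribute $O(\e^3)$, which is $O(\e^2y)$ because $y\ge\e/2$. For $2\le j\le5$ the factor is $O(1)$. Since $|2\sin(yu)\sin(\e u/2)|\le\e yu^2$, these terms contribute $O(\e^2y)$ by \eqref{dom}. For $j=1$ the factor is $(1+o(1))/\e$. By \eqref{dom} and \eqref{lim}, with $K_1$ extended by zero,
\[
\int_{\mathbb R}|u|\left|\frac{2\sin(\e u/2)}{\e}K_1(u)-\frac{\pi u^2}{\sinh\pi u}\right|du\longrightarrow0.
\]
Using $|\sin yu|\le y|u|$ and \eqref{fourier}, we conclude that
\[
\frac{A_m}P=\e\left(\frac{x(1-x)}{(1+x)^3}+o(y)\right).
\]
Subtracting this from \eqref{crankmajor} with $l=m$ gives $B_m/P=\e\bigl(2x^2/(1+x)^3+o(1)\bigr)$. For bounded $y$ we have $x\asymp1$, $1-x\asymp y$ and $q^m\sim x$. The first two assertions follow.

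\emph{The case $y\to\infty$.} From $1-q^k=\tau\int_0^ke^{-t\tau}\,dt$ we get $|1-q^k|\le2(1-\rho^k)$. Therefore
\[
\frac{w_r}{P}=\prod_{j=1}^r\frac{1-q^{N+1-j}}{1-q^{N+j}}
\]
has modulus at most $2^r$. It tends to $1$ for fixed $r$, since its $j^{\rm th}$ factor differs from $1$ by at most $2j|\tau|/(1-\rho^N)\ll j/L$. The first nonzero terms in \eqref{AB} thus contribute $(1+o(1))\e$ to $q^{-m}A_m/P$ and $(2+o(1))\e$ to $q^{-2m}B_m/P$. In each case the other terms contribute $O\bigl(\e\sum_{j\ge1}j^22^je^{-jy}\bigr)=o(\e)$. As $x\to0$, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
We apply Lemma \ref{transfer}, with $\lambda$ the appropriate main term in Lemma \ref{major}. Note that $|1-q^j|\le j|\tau|$ for $j\ge0$, and that
\[
\sum_{r=1}^Nr^3\rho^{\binom r2}\le\sum_{r=1}^Nr^3\rho^{r-1}\ll L^4.
\]
By \eqref{AB} and Lemma \ref{decay}, each of $q^{-m}A_m$, $q^{-2m}B_m$ and $A_0+B_0$ is $O(|\tau|L^4P(\rho)\Omega(\theta))$. This verifies (b) whenever $\lambda\asymp\e$, and (a) is Lemma \ref{major}.

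The only remaining case is that of $\alpha$ with bounded $y$, where $\lambda\asymp\e y$. Here we take $F=q^{-m}(A_m-\frac12)$, whose coefficient of $q^\nu$ is still $\alpha(m,\nu+m,N)$. Condition (a) holds because $1/P=O(\e^5)=o(\lambda)$. Since $|q^{mr}-(1+q^r)/2|\le(m-\frac12)r|\tau|$, formula \eqref{centered} gives
\[
|F|\ll(m-\tfrac12)|\tau|^2L^4P(\rho)\Omega(\theta)=\e y\,|\tau/\e|^2L^4P(\rho)\Omega(\theta),
\]
which is (b).
\end{proof}

\section{Fixed $N$, and the proofs of Theorem \ref{tails} and its corollary}\label{fixed}

\begin{lemma}\label{fixedlem}
Fix $N\ge4$ and let $n$ be sufficiently large. Then $\beta(m,n,N)>0$ for $1\le m\le n/3$. Also $\alpha(m,n,N)>0$ for $1\le m\le n/2$, except when $N=5$, $m\le4$ and $m+n$ is odd. In that case $\alpha(m,n,N)<0$.
\end{lemma}

\begin{proof}
For $\alpha$ put $\xi_r:=1-q^{r^2}$ and $e_r:=r^2$. For $\beta$ put $\xi_r:=q^{r^2}-q^r$ and $e_r:=r-r^2$. In both cases $\xi_r/(1-q)\to e_r$ as $q\to1$. With $u_r(k):=[q^k]\,q^{\binom r2}\xi_rw_r$, the number to be estimated is $\sum_r(-1)^{r-1}u_r(n-mr)$.

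\emph{Poles.} At a root of unity of order $d\ge2$, the order of the pole of $w_r$ is
\[
\left\lfloor\frac{N-r}d\right\rfloor+\left\lfloor\frac{N+r}d\right\rfloor-\left\lfloor\frac Nd\right\rfloor
\le\left\lfloor\frac{2N}d\right\rfloor-\left\lfloor\frac Nd\right\rfloor\le\left\lceil\frac Nd\right\rceil.
\]
This is at most $N-3$ if $N\ge6$, and also if $N\in\{4,5\}$ and $d\ge3$. For $N=4$ and $d=2$, the order is $1$ for odd $r$. It is $2$ for even $r$, but then $\xi_r$ vanishes at $-1$. Hence all poles of $\xi_rw_r$ other than $q=1$ have order at most $N-3$, with one exception: for $N=5$ and odd $r$, there may be a triple pole at $-1$.

By partial fractions, $u_r(k)=Q_r(k)+O(k^{N-4})$ as $k\to\infty$, with an additional term $\delta_r(-1)^kk^2/2$ when $N=5$. Here $\delta_r$ is a constant, and $Q_r$ is a polynomial of degree at most $N-2$ with
\[
[k^{N-2}]\,Q_r=\gamma\, e_r\binom{2N}{N+r},\qquad \gamma:=\frac{N!}{(2N)!\,(N-2)!}.
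\]
Let $G(v):=\max(v,0)^{N-2}$. Since $u_r(k)=0$ for $k<0$, we obtain, uniformly in $m$,
\begin{equation}\label{spline}
\sum_{r=1}^N(-1)^{r-1}u_r(n-mr)=\gamma\, n^{N-2}\psi(m/n)+O(n^{N-3}),
\end{equation}
where $\psi(t):=\sum_{r=1}^N(-1)^{r-1}e_r\binom{2N}{N+r}G(1-rt)$.

\emph{Positivity of $\psi$.} Expand the following polynomial in the Bernstein basis:
\[
\phi(X):=\sum_{r=1}^N(-1)^{r-1}e_r\binom{2N}{N+r}X^r=\sum_{k=1}^Nc_kX^k(1-X)^{N-k}.
\]
We have $X^r=\sum_k\binom{N-r}{k-r}X^k(1-X)^{N-k}$ and $\binom{2N}{N+r}\binom{N-r}{k-r}=\binom{2N}{N+k}\binom{N+k}{k-r}$. Therefore
\[
c_k=\binom{2N}{N+k}\,[X^k]\,(1+X)^{N+k}\sum_{r\ge1}(-1)^{r-1}e_rX^r.
\]
The last series is $X(1-X)/(1+X)^3$ for $\alpha$ and $2X^2/(1+X)^3$ for $\beta$. So, respectively,
\[
c_k=\frac{N-k}{N-1}\binom{2N}{N+k}\binom{N+k-3}{k-1},\qquad c_k=2\binom{2N}{N+k}\binom{N+k-3}{k-2}.
\]
In both cases all $c_k\ge0$ and $c_2>0$.

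For $t>0$, let $T$ be the shift $TG(v)=G(v-t)$, so that $\psi(t)=(\phi(T)G)(1)$. For $j\le N-2$,
\[
(1-T)^jG(v)=\int_{[0,t]^j}G^{(j)}(v-t_1-\dots-t_j)\,dt_1\cdots dt_j.
\]
This function of $v$ is nonnegative and nondecreasing, and it is positive for $v>0$. In particular, $(1-T)^{N-1}G\ge0$ as well. It follows that
\[
\psi(t)\ge c_2\bigl((1-T)^{N-2}G\bigr)(1-2t)>0\qquad(0<t<1/2).
\]
For $\alpha$ we also have $\psi(1/2)>0$, as only $r=1$ contributes. For $\beta$ we have $\psi(0)=c_N>0$.

By continuity, \eqref{spline} now proves the assertion about $\beta$. It also proves the assertion about $\alpha$ along any sequence with $n\to\infty$ and $m/n$ bounded away from $0$. By compactness, it remains to treat $\alpha$ when $n\to\infty$ and $m/n\to0$.

\emph{The case $m=o(n)$.} By \eqref{centered},
\[
\alpha(m,n,N)=\sum_{r=1}^N(-1)^{r-1}\left(u_r(n-mr)-\tfrac12u_r(n)-\tfrac12u_r(n-r)\right).
\]
The mean value theorem gives
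\[
Q_r(n-mr)-\tfrac12Q_r(n)-\tfrac12Q_r(n-r)=-(m-\tfrac12)\,r\,Q_r'(n)(1+o(1)).
\]
Since $c_N=0$, we have $-\phi'(1)=c_{N-1}>0$. Hence, for $N\ne5$,
\[
\alpha(m,n,N)=(m-\tfrac12)\,n^{N-3}\bigl(\gamma(N-2)c_{N-1}+o(1)\bigr)>0.
\]
For $N=5$ we have $\gamma=1/181440$ and $c_4=50$. The constants $\delta_r=\lim_{q\to-1}(1+q)^3q^{\binom r2}\xi_rw_r$, for $r=1,\dots,5$, are $\frac1{96},0,-\frac1{192},0,\frac1{960}$. Their sum is $\frac1{160}$. Thus
\[
\frac{\alpha(m,n,5)}{n^2}=\left(m-\frac12\right)\left(\frac5{6048}+o(1)\right)+\frac{(-1)^{m+n}}{320}.
\]
As $\frac72\cdot\frac5{6048}<\frac1{320}<\frac92\cdot\frac5{6048}$, the sign is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
Let $N\ge4$. The first nonzero terms of $A_m$ and $B_m$ are $q^m(1-q)w_1$ and $q^{2m+3}(1-q^2)w_2$. Both have nonnegative coefficients, because $1\in I_1\cap I_2$. The other terms are divisible by $q^{2m+1}$ and $q^{3m+1}$, respectively. So $\alpha(m,n,N)<0$ forces $m<n/2$, and $\beta(m,n,N)<0$ forces $m<n/3$. By \eqref{cjz}, either one also forces $N<n$.

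Suppose that infinitely many triples with $N\notin\{1,2,3,5\}$ violate \eqref{interlace}. Then $n\to\infty$ along them. Pass to a subsequence on which the same inequality fails and $N$ either is constant or tends to infinity. Constant $N$ contradicts Lemma \ref{fixedlem}. If $N\to\infty$, we contradict Theorem \ref{asymp}, applied with $\nu=n-m>n/2$ for $\alpha$, or with $\nu=n-2m>n/3$ for $\beta$. This proves (i).

The assertion for $N=5$ follows from Lemma \ref{fixedlem} and the first paragraph. For $N=1,2,3$, the series $A_m$ equals, respectively,
\[
\frac{q^m}{1+q},\qquad\frac{q^m-q^{2m+1}}{1-q^3},\qquad
\frac{q^m}{(1-q^2)(1-q^4)}-\frac{q^{2m+1}}{(1-q)(1-q^5)}+\frac{q^{3m+3}(1-q^9)}{(q^4)_3}.
\]
In each case $\alpha(m,2m+1,N)=-1$ whenever $6\mid m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ordinary}]
For $2\le n\le N$, the number $M(0,n,N)=M(0,n)$ counts the partitions of $n$ with crank $0$, by Andrews and Garvan \cite{ag}. For $n>N$ and large $N$, it is positive by Theorem \ref{asymp}. We may therefore choose $N_0$ so that, for $N\ge N_0$, \eqref{interlace} always holds and $M(0,n,N)\ge0$ for all $n\ge2$.

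By \eqref{CRS}, $\cR_N(1)=\cC_N(1)=1/(q)_N$. Thus $M(m,n,N)$ and $R(m,n,N)$ both sum to $p(n,N)$. For even $f$, summation by parts shows that the left-hand side of \eqref{fid} equals
\[
2\sum_{m\ge1}\bigl(f(m)-f(m-1)\bigr)\alpha(m,n,N).
\]
Since $\alpha(n,n,N)=1$, this proves (i).

For (ii), assign the value $(\mathrm{cr},\mathrm{rk})=(0,0)$ to $M(0,n,N)$ partitions. For each $m\ge1$ and each sign, assign $\pm(m,m-1)$ to $\alpha(m,n,N)$ further partitions, and $\pm(m,m)$ to $\beta(m,n,N)$ further partitions. For $m\ge1$ we have
\[
M(m,n,N)=\alpha(m,n,N)+\beta(m,n,N),\qquad R(m,n,N)=\beta(m,n,N)+\alpha(m+1,n,N).
\]
So exactly $p(n,N)$ partitions are used, $\mathrm{cr}$ has the required distribution, and $\mathrm{rk}$ takes each nonzero value the required number of times. The count for $\mathrm{rk}=0$ follows by comparing totals.
\end{proof}

\section{Concluding Remarks}\label{cr}

We have not determined the finite exceptional set in Theorem \ref{tails}(i), nor computed a value of $N_0$. The set is not empty. From \eqref{Sdef}, $\cS_N\equiv\cS_\infty-q^{N+1}\pmod{q^{N+2}}$. Using Lemma \ref{tailgf}, and letting $N\to\infty$ in \eqref{AB} to evaluate the unrestricted term, we find
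\[
\alpha(1,14,13)=p(13)-p(12)-p(11)+p(8)+p(7)-p(4)-1=-1.
\]
Does \eqref{interlace} hold for all $N\ge14$?

The maps in Corollary \ref{ordinary}(ii) are obtained by counting. It would be desirable to define them directly from the Ferrers diagram. One may likewise ask for an explicit statistic on the marked smallest parts counted by $\spt(n,N)$ whose distribution is $s(m,n,N)$. For unrestricted partitions such a statistic was constructed in \cite{cjz3}, and \eqref{Spos} may be a starting point for the finite case.

\end{document}
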